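\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
{\theorembodyfont{\upshape}\newtheorem{remark}[lemma]{Remark}}

\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cO}{{\cal O}}
\newcommand{\vp}{\vec\varphi}
\newcommand{\vc}{\vec\chi}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\newcommand{\Proof}{\noindent\underbar{Proof}{\hskip 0.1in}}

\title{FAILURE OF THE HALF-PLANE LIEB--THIRRING INEQUALITY FOR
COMPLEX POTENTIALS ON THE LINE}
\author{Claude}
\date{Autonomous unpublished manuscript}
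\begin{document}
\maketitle

\begin{abstract}
Frank, Laptev, Lieb and Seiringer bounded the moments of order
$\gamma\geq1$ of the negative real parts of the eigenvalues of a
Schr\"odinger operator in terms of the negative part of $\Re V$.
They conjectured that on the line the bound holds for all
$\gamma\geq1/2$, as it does for real potentials. We show that it
fails, with any constant, for every $\gamma<1$, even if one counts
only the eigenvalues in an arbitrarily small disc about $-1$.

\par
keywords: Lieb--Thirring inequality, complex potential, transfer
matrix, subharmonic function.
\end{abstract}


\section{Introduction}

Let $V$ be a complex valued potential which decays at infinity, and
let $\lambda_j$ be the eigenvalues of
\[
H_V:=-\frac{\rmd^2}{\rmd x^2}+V\qquad\mbox{on }L^2(\R),
\]
repeated according to algebraic multiplicity. We study the inequality
\begin{equation}\label{LT}
\sum_{\Re\lambda_j<0}(-\Re\lambda_j)^\gamma\leq
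C_\gamma\int_\R(\Re V)_-^{\gamma+1/2}\,\rmd x ,
\end{equation}
where $t_-:=\max(-t,0)$. For real $V$ it holds precisely when
$\gamma\geq1/2$ (Lieb and Thirring \cite{LT}, and Weidl \cite{W} at the
endpoint). Frank, Laptev, Lieb and Seiringer \cite{FLLS} proved it for
complex $V$ when $\gamma\geq1$, together with its analogue in higher
dimensions. They conjectured that it holds for complex potentials
whenever it holds for real ones.

We disprove the one-dimensional conjecture for each of the remaining
exponents $1/2\leq\gamma<1$. Given $\eps>0$, we construct
$V\in C_c^\infty(\R)$ such that
\begin{equation}\label{count}
\#\{j:|\lambda_j+1|<\eps\}>\frac1\eps\int_\R(\Re V)_-^{\gamma+1/2}\,\rmd x
\end{equation}
(Theorem \ref{main}). Thus (\ref{LT}) is valid for complex potentials if
and only if $\gamma\geq1$. There is also a single potential for which
the right-hand side of (\ref{LT}) is finite and the left-hand side is
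infinite (Corollary \ref{cor}).

Each individual term of the sum in (\ref{LT}) obeys the bound for all
$\gamma\geq1/2$ \cite[Theorem 2]{FLLS}, so the failure is a collective
effect. Bruneau and Ouhabaz \cite{BO} extended the comparison of $H_V$
with its real part, on which \cite{FLLS} rests, to abstract operators,
and showed by means of matrices that the abstract statement is false
for $\gamma<1$. The counterexamples of B\"ogli \cite{B} and of B\"ogli and
\v Stampach \cite{BS} concern other inequalities, and use eigenvalues in
the right half-plane. A counting bound which would exclude (\ref{count})
was stated in the first version of \cite{BP}. Its proof treats an
antisymmetric product of eigenvectors of a linear pencil as an
eigenvector of the lifted pencil, which it need not be, and that
preprint has since been revised and retitled as a counterexample. We
know of no earlier disproof of (\ref{LT}) for any $\gamma\in[1/2,1)$.

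The construction is as follows. Put $z=-\lambda$. The growth rate of
the solutions for a periodic potential is a subharmonic function of
$z$, and its Riesz measure is the density of the eigenvalues. We use
growth rates of the form $u^+:=\max(u,0)$, where $u$ is $\log|z-c|$ plus
a harmonic function, so that the eigenvalues lie on a small closed
curve around $z=c$. Call the integral in (\ref{LT}) the cost. A chain of
cavities produces such a growth rate at a cost per eigenvalue which is
$O(|c|^\gamma)$ for large $c$, and negligible for $\Re c\leq-2$. Joining
two potentials normally gives the rate $u_1^++u_2^+$. The main step is
to obtain $(u_1+u_2)^+$ instead, at the same cost, by means of
exponentially small perturbations. It follows that the least cost is
bounded by its own averages over small circles in the $c$-plane. A
Phragm\'en--Lindel\"of argument in a half-plane, where the critical order
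is $1$, then makes the cost arbitrarily small.

Sections \ref{s2} and \ref{s3} contain the notation and some
preliminary facts. The cavities are constructed in Section \ref{s4},
along with a device which makes a potential cancel its mirror image.
The main step is carried out in Section \ref{s5}, and the theorem is
proved in Section \ref{s6}.


\section{Blocks and their Determinants}\label{s2}

Fix $\gamma\in[1/2,1)$ and put $p:=\gamma+1/2$. A \emph{block} $A$ is an
interval $[0,L]$, $L>0$, with a potential $V_A$ which is the sum of a
bounded function $V$ and finitely many point masses $\alpha\delta_x$
having $\Re\alpha\geq0$. Its \emph{cost} is
\[ \cE(A):=\int_0^L(\Re V)_-^p\,\rmd x . \]
We write $AB$ for $A$ followed by $B$, and $\check A$ for the mirror image
of $A$. The symbol $[\alpha]$ stands for an inserted point mass, and
$A+v$ for the block with potential $V_A+v$. The total variation of $v$
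is $\|v\|_1$.

For a solution of $y''=(z+V_A)y$ put $\vec y:=(y,y')^t$. The matrix
$T(x,x')\in SL_2(\C)$ carries $\vec y(x')$ to $\vec y(x)$, and $T_A(z)$ is
this matrix for the whole block, including any masses at its ends.
Its norm is at most $\exp(L(1+|z|)+\|V_A\|_1)$. With
\[
E:=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
\sigma:=\begin{pmatrix}1&0\\0&-1\end{pmatrix}
\]
we have
\[
T_{AB}=T_BT_A,\qquad T_{[\alpha]}=I+\alpha E,\qquad
T_{\check A}=\sigma T_A^{-1}\sigma .
\]
The entry $D_A:=(T_A)_{12}=D_{\check A}$ is the characteristic determinant
of the Dirichlet problem. Both $D_A$ and $\Delta_A:={\rm tr}\,T_A$ are
entire and non-constant, as one sees by letting $z\to+\infty$. The
\emph{growth rate} $\Lambda_A(z)$ is the logarithm of the spectral radius
of $T_A(z)$. It is continuous, non-negative and subharmonic.

For almost every $z$ we have $\Delta_A\notin[-2,2]$ and $D_A\neq0$. At such
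a point
\begin{equation}\label{power}
T_A^m=\kappa_A^m\left\{c_A\begin{pmatrix}1\\ r_A\end{pmatrix}
\begin{pmatrix}l_A&1\end{pmatrix}+o(1)\right\}
\qquad\mbox{as }m\to\infty,
\end{equation}
where $|\kappa_A|=\rme^{\Lambda_A}$ and $c_A\neq0$. The eigenvectors can be
normalised in this way because $D_A\neq0$.

A block $G$ is a \emph{lens of accuracy} $\rme^{-s}$ on a subset of $\C$ if
\[ T_G=ig\sigma\qquad\mbox{with}\qquad\|g(z)-I\|\leq\rme^{-s} \]
on that set. Given a block $W$ and perturbations $v_0$, $v$, put $G$
between the mirror image of $W+v_0$, on the left, and $W+v$, on the
right. The resulting block has transfer matrix $iX\sigma$, where
\begin{equation}\label{X}
X:=T_{W+v}\,g\,T_{W+v_0}^{-1}.
\end{equation}
So a perfect lens would make a block cancel its mirror image, in the
manner of the complementary media of optics \cite{PR}.

Let $\varphi_v$ be the solution on $W+v$ with $\vp_v(L)=e_2:=(0,1)^t$, so
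that $\varphi_v(0)=-D_{W+v}$. Writing $a\wedge b:=a_1b_2-a_2b_1$, we have
\begin{equation}\label{X12}
X_{12}=g\vp_{v_0}(0)\wedge\vp_v(0),
\end{equation}
and differentiation of a Wronskian gives
\begin{equation}\label{var}
\vp_v(0)\wedge\frac{\rmd}{\rmd t}\Big|_{t=0}\vp_{v+t\dot v}(0)
=-\int_0^L\varphi_v^2\,\dot v .
\end{equation}

We shall take $W=A^m$ or $W=A^m[\alpha]B^{m'}$. For given $z$, let $S(x)$ be
the continuous function with $S(L)=0$ which decreases linearly by
$\Lambda_A(z)$ across each copy of $A$, and by $\Lambda_B(z)$ across each
copy of $B$. The next lemma reduces the determinant of $W$ to one
dominant product times a non-zero junction factor. Redparth \cite{R}
used such a reduction for piecewise linear potentials.

\begin{lemma}\label{hyp}
Let $A$ and $B$ be given. For all $\alpha\geq0$ outside a countable set,
and almost every $z$, there is a constant $C$ with the following
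property. If $m,m'\geq C$ and $\|v\|_1,\|v_0\|_1\leq1/C$, then on $W+v$
\begin{equation}\label{ab}
\|T(x,x')\|\leq C\rme^{|S(x)-S(x')|},\qquad
|D_{W+v}|\geq C^{-1}\rme^{S(0)},
\end{equation}
and there is a solution $\chi_v$ with $\vp_v\wedge\vc_v=1$ and
\begin{equation}\label{dich}
C^{-1}\rme^{S(x)}\leq|\vp_v(x)|\leq C\rme^{S(x)},\qquad
|\vc_v(x)|\leq C\rme^{-S(x)} .
\end{equation}
Moreover the matrix (\ref{X}) satisfies
\begin{equation}\label{norm}
\|X\|\leq C(|X_{12}|+\|g\|).
\end{equation}
The same holds with $\check W$ in place of $W$.
\end{lemma}
\Proof By (\ref{power}),
\[
D_W=\kappa_A^m\kappa_B^{m'}\{c_Ac_B(r_A+l_B+\alpha)+o(1)\},
\]
or $D_W=\kappa_A^m\{c_A+o(1)\}$ if $W=A^m$. The measurable function
$r_A+l_B$ takes at most countably many values on sets of positive
measure, and we choose $-\alpha$ different from these. This gives
(\ref{ab}) for $v=0$. The Volterra series then shows that $v$ changes
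$T(x,x')$ by $O(\|v\|_1\rme^{|S(x)-S(x')|})$, which gives (\ref{ab}) in
general. Both estimates are invariant under reflection.

The bounds on $\vp_v$ follow from (\ref{ab}), on comparing $\vp_v(x)$ with
$\vp_v(L)$ and $\vp_v(0)$. The bound on $\vc_v$ follows if we choose
$|\vc_v(0)|=1/|\vp_v(0)|$. Finally, write $X$ in the bases
$(\vp_{v_0}(L),\vc_{v_0}(L))$ and $(\vp_v(L),\vc_v(L))$, which are bounded
and have determinant $1$. Up to sign its entries are $X_{12}$ and the
values at $x=0$ of $g\vp_{v_0}\wedge\vc_v$, $g\vc_{v_0}\wedge\vp_v$ and
$g\vc_{v_0}\wedge\vc_v$. The last three are $O(\|g\|)$ by (\ref{dich}).


\section{Subharmonic Functions and Costs}\label{s3}

We write $\nu[f]$ for the distributional Laplacian of $f$ divided by
$2\pi$. A function with $\nu[f]\geq0$ is identified with its subharmonic
representative. We use the following compactness theorem
\cite[Theorem 4.1.9]{H}.

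\medskip\noindent
(H) \emph{Let $f_n$ be subharmonic and locally uniformly bounded above
on a domain. Then either $f_n\to-\infty$ locally uniformly, or a
subsequence converges in $L^1_{\rm loc}$ to a subharmonic function. If
$f_n\to f$ in $L^1_{\rm loc}$, then
$\limsup\sup_K(f_n-\phi)\leq\sup_K(f-\phi)$ for every compact $K$ and
continuous $\phi$.}

\medskip\noindent
In particular, if $\limsup f_n\leq\phi$ almost everywhere, then
$f_n\leq\phi+o(1)$ locally uniformly. Convergence in $L^1_{\rm loc}$ also
implies weak convergence of the measures $\nu[f_n]$.

Let $\Omega\subset\C$ be a bounded convex domain. We call $u$
\emph{admissible} if
\[ u(z)=\sum_{j=1}^J\mu_j\log|z-c_j|+h(z), \]
where $J\geq1$, $\mu_j>0$, $c_j\in\Omega$, the function $h$ is harmonic on
$\Omega$, and $K_u:=\{u\leq0\}$ is a compact subset of $\Omega$. Sums and
positive multiples of admissible functions are admissible. By the
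maximum principle no component of $\{u>0\}$ is relatively compact in
$\Omega$, so this set is connected.

Define
\[ \cF(u):=\inf\ \liminf_{k\to\infty}\ \cE(A_k)/t_k\ \in[0,\infty], \]
the infimum being over all sequences of blocks $A_k$ and numbers $t_k>0$
such that $\Lambda_{A_k}/t_k\to u^+$ in $L^1_{\rm loc}(\Omega)$. Clearly
$\cF(tu)=t\cF(u)$ for $t>0$. Diagonal arguments show that a finite
infimum is attained, and that
\begin{equation}\label{lsc}
\cF(u)\leq\liminf\cF(u_k)\qquad\mbox{if }u_k^+\to u^+
\mbox{ in }L^1_{\rm loc}(\Omega).
\end{equation}
To estimate $\cF$ it is enough to control norms of transfer matrices.

\begin{lemma}\label{crit}
Let $u$ be admissible and $u(z_0)>0$. Suppose that $t_k\to\infty$, that
$t_k^{-1}\log\|T_{A_k}\|\leq u^++o(1)$ locally uniformly in $\Omega$, and
that $t_k^{-1}\log\|T_{A_k}(z_0)\|\to u(z_0)$. Then
$\cF(u)\leq\liminf\cE(A_k)/t_k$.
\end{lemma}
\Proof Let $O$ be an interval with zero potential and $D_O(z_0)\neq0$. At
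$z_0$ the matrices $T_O$, $ET_O$, $T_OE$, $ET_OE$ are linearly
independent. So the transfer matrices of the four blocks $[a]O[a']$,
$a,a'\in\{0,1\}$, span all $2\times2$ matrices. Appending one of them to
$A_k$, at no cost, we obtain $A_k'$ with
$|\Delta_{A_k'}(z_0)|\geq C^{-1}\|T_{A_k}(z_0)\|$. By (H), every limit $f$
of a subsequence of $\Lambda_{A_k'}/t_k$ satisfies $0\leq f\leq u^+$ and
$f(z_0)=u(z_0)$. The maximum principle on $\{u>0\}$ gives $f=u^+$.


\section{Cavities and Lenses}\label{s4}

We first construct a block whose growth rate is small throughout a
disc. The cancellation in its trace is of the kind familiar from the
work of Gasymov \cite{G} and Sarnak \cite{S}.

Let $q\geq3$ be an integer, let $\ell,\beta>0$ and $c\in\Omega$, and assume
that
\begin{equation}\label{half}
\Re(z-c)>-3\pi^2/\ell^2\qquad\mbox{for all }z\in\overline\Omega .
\end{equation}
For $j\in\Z/q\Z$ choose $a_j$ with $a_j^2=\rme^{2\pi ij/q}$ and
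$\Re a_j\geq0$. Put $d_j:=a_j+a_{j-1}$ and $\theta:=\beta\ell^3/(2\pi^2)$.
The block $M$ consists of $q$ intervals of length $\ell$. The $j$th carries
the constant potential $-c-\pi^2/\ell^2+\beta d_j$ and is followed by the
mass $[1/(\theta a_j)]$. Thus
\begin{equation}\label{costM}
\cE(M)\leq q\,\ell\,\max(\Re c+\pi^2/\ell^2+2\beta,0)^p .
\end{equation}
We also put
\[
\zeta:=\frac{z-c}{\beta},\qquad
b(z):=\frac{2\pi^2}{\ell^3}\,\frac{\sin k\ell}{k\,(z-c)},\qquad
\mbox{where }k^2=\frac{\pi^2}{\ell^2}-(z-c).
\]
The function $b$ is entire, $b(c)=1$, and by (\ref{half}) it has no zeros
in $\overline\Omega$.

In this section $C_0$ denotes \emph{absolute} constants, which may change
from line to line. Estimates involving $m$ are asserted for all
sufficiently large $m$, the other parameters being fixed.

\begin{lemma}\label{cell}
For all small enough $\beta$ there is a circle
$\Gamma\subset\{|\zeta|<2\}$, centred at $c$, with the following
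properties. Let $W:=M^m$ and $D:=D_W$, let $\Pi$ be the monic polynomial
in $\zeta$ whose zeros are those of $D$ inside $\Gamma$, and let
$N:=\deg\Pi$. Then
\begin{enumerate}
\item[(i)] $N=qm+O(1)$;
\item[(ii)] $|\zeta|^N$, $|\Pi|^{\pm1}$ and $|D|^{\pm1}$ are at most
$\rme^{C_0m}$ on $\Gamma$, and all transfer matrices $T(x,x')$ of $W$ have
norm at most $\rme^{C_0m}$ on and inside $\Gamma$;
\item[(iii)] $N^{-1}\log|D/\Pi|$ converges almost everywhere in $\Omega$,
as $m\to\infty$, to a harmonic function $h_0$ with
$|h_0-\log|b||\leq1/q$;
\item[(iv)] $\Lambda_M\leq q\log^+|\zeta b|+2$ on $\Omega$.
\end{enumerate}
\end{lemma}
\Proof Use the coordinates $(y,\theta y')$. The $j$th mass has the matrix
$I+E/a_j$. The matrix of the $j$th interval has upper right entry
$(\zeta+d_j)b(z+\beta d_j)=\zeta b+O(1)$, and its other entries are $O(1)$,
uniformly on $\overline\Omega$ as $\beta\to0$. With $a:=\prod a_j$ this gives
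\[ a\Delta_M=(\zeta b)^q+O((1+|\zeta|)^{q-1}). \]

For bounded $\zeta$ the matrix of the $j$th interval tends to
$\bigl(\begin{smallmatrix}-1&\zeta+d_j\\0&-1\end{smallmatrix}\bigr)$.
In this limit, let $y_j$ be the second coordinate at the start of the
$j$th interval. The first coordinate at the end of that interval is then
$a_j(y_j+y_{j+1})$, and
\[ a_jy_{j+1}+a_{j-1}y_{j-1}=\zeta y_j . \]
The trace of the period matrix of this recurrence is
$a^{-1}\sum_{0\leq r\leq q/2}(-1)^rs_r\zeta^{q-2r}$, where $s_r$ is the sum
of the products of $r$ of the numbers $a_j^2$ with distinct, cyclically
non-adjacent indices. A cyclic shift of the indices leaves $s_r$
unchanged, and also multiplies it by $\rme^{2\pi ir/q}$. Hence $s_r=0$ for
$r>0$. Combining the two ranges of $\zeta$, we obtain
\begin{equation}\label{trace}
a\Delta_M=(\zeta b)^q+o(1+|\zeta|^q)\qquad
\mbox{uniformly on }\overline\Omega\mbox{ as }\beta\to0 .
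\end{equation}
Since $\rme^{\Lambda_M}\leq1+|\Delta_M|$, this proves (iv).

Choose $\Gamma$ so that $4\leq|\zeta|^q\leq9/2$ and $D_M\neq0$ on it. Then
$3\leq|\Delta_M|\leq5$ on $\Gamma$. By (\ref{trace}) and Rouch\'e's theorem,
for $t\in[-2,2]$ the function $\Delta_M-t$ has exactly $q$ zeros in
$\overline\Omega$, all inside $\Gamma$. The monic polynomial $\Pi_t(\zeta)$
with these zeros tends to $\zeta^q-at$ as $\beta\to0$. Moreover
$a(\Delta_M-t)/(b^q\Pi_t)\to1$, uniformly in $t$ and on $\overline\Omega$.
This follows from (\ref{trace}) on and outside $\Gamma$, and from the
maximum principle inside. Now
\[ D=D_M\prod_{j=1}^{m-1}\bigl(\Delta_M-2\cos(j\pi/m)\bigr). \]
This gives (i), the bounds on $\Gamma$ in (ii), and (iii) with
\[
h_0=\frac1{\pi q}\int_0^\pi
\log\left|\frac{\Delta_M-2\cos s}{\Pi_{2\cos s}}\right|\rmd s .
\]
Finally $\|T_M^j\|=O(6^j)$ on $\Gamma$, and hence inside it, which completes
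(ii).

\medskip
The transfer matrices depend on $z$ and $c$ only through $z-c$. For given
$q$ and $\ell$, the smallness of $\beta$ is therefore uniform in $c$,
provided that $c$ stays in a compact subset of $\Omega$ on which
(\ref{half}) holds.

The next lemma uses a classical identity for squared solutions
(compare \cite{PT}).

\begin{lemma}\label{control}
In the notation of Lemma \ref{cell}, to each polynomial $F$ of degree
less than $2N$ there corresponds $v_F\in L^\infty$, linear in $F$, such that
\[
\int_0^L\varphi_0^2\,v_F=F\,(D/\Pi)^2\quad\mbox{for all }z,\qquad
\|v_F\|_\infty\leq\rme^{C_0m}\max_\Gamma|F| .
\]
\end{lemma}
\Proof Let $\vartheta(x,\omega)$ be the solution at spectral parameter
$\omega$ with $\vec\vartheta(0)=e_2$, and write $\varphi=\varphi_0(x,z)$. Then
\[
\bigl((\vartheta\varphi'-\vartheta'\varphi)^2\bigr)'
=(z-\omega)\bigl(\vartheta^2(\varphi^2)'-(\vartheta^2)'\varphi^2\bigr).
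\]
Since $\vartheta\varphi$ vanishes at both ends, integration gives
\[
\int_0^L(\vartheta^2)'\varphi^2\,\rmd x=\frac{D(z)^2-D(\omega)^2}{2(z-\omega)} .
\]
Put
\[
v_F(x):=\frac1{\pi i}\oint_\Gamma\frac{F}{\Pi^2}(\omega)\,
\partial_x\bigl(\vartheta(x,\omega)^2\bigr)\,\rmd\omega .
\]
The function $F/\Pi^2$ is holomorphic outside $\Gamma$ and vanishes at
infinity, while $FD^2/\Pi^2$ is entire. Cauchy's formula gives the
required identity for $z$ outside $\Gamma$, and hence for all $z$. The bound
follows from Lemma \ref{cell}(ii).

\begin{proposition}\label{lens}
For every bounded subset of $\C$ there is a constant $C$ such that, for all
$s\geq1$, there is a lens of accuracy $\rme^{-s}$ on that set with cost at
most $Cs$.
\end{proposition}
\Proof Take an interval of length $\eta$ with zero potential, and put the
masses $(i-1)/\eta$ and $(-i-1)/\eta$ at its left and right ends. Its
transfer matrix is $i\sigma+O(\eta)$, locally uniformly in $z$. Replacing
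the masses by narrow rectangular bumps, we obtain lenses of every
accuracy and of finite cost.

For $\kappa\geq1$, the scaling $V\mapsto\kappa^2V(\kappa\,\cdot)$ turns a lens
on $|z|<r$ into a lens on $|z|<\kappa^2r$. It multiplies the error by at
most $\kappa$ and the cost by $\kappa^{2\gamma}$. So it suffices to treat one
disc about $0$. Apply Lemma \ref{cell} on the unit disc with $c=0$,
$\ell=\pi$, an absolute constant $q$ to be chosen below, and $\beta$ small.
Let ${\bf D}$ be the disc bounded by $\Gamma$, and let ${\cal C}(s)$ be the
infimum of the costs of lenses of accuracy $\rme^{-s}$ on ${\bf D}$. From
one such lens $G$ we shall build a much better one.

Let $O_j$ be an interval of length $j$ with zero potential. For
$a\in\{0,1,2\}$ and $j\in\{1,2,3\}$, put $G$ between the mirror image of
$W[a]O_j$ and the block $(W+v_{aj})[a]O_j$. The transfer matrix is
$iY_{aj}\sigma$, where
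\[
Y_{aj}=T_{O_j}(I+aE)\,T_{W+v_{aj}}\,g\,T_W^{-1}\,(I-aE)T_{O_j}^{-1}.
\]
Join these nine blocks, with a further copy of $G$ between neighbours.
The result contains $17$ copies of $G$. Its transfer matrix is
$i\hat g\sigma$, where $\hat g$ is the product of the $Y_{aj}$ with factors
$\sigma g\sigma$ in between.

Let ${\cal X}$ be the Banach space of bounded holomorphic traceless matrix
functions on ${\bf D}$. Write ${\bf v}:=(v_{aj})$ and
$\Theta({\bf v}):=\log\hat g\in{\cal X}$, and let $\Theta_0$ be the same map
with $g$ replaced by $I$, so that $\Theta_0(0)=0$. By Lemma \ref{cell}(ii),
if $s\geq C_0m$ then both maps are holomorphic and bounded by $1$ on the
ball $\|{\bf v}\|_\infty\leq\rme^{-C_0m}$, and they differ there by at most
$\rme^{C_0m-s}$.

For any matrix $Z$, the expression $(I+aE)Z(I-aE)$ is quadratic in $a$, with
leading coefficient $-Z_{12}E$. Hence, by (\ref{X12}) and (\ref{var}), the
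choice $(v_{0j},v_{1j},v_{2j})=\frac12(v_j,-2v_j,v_j)$ gives
\[
\Theta_0'(0){\bf v}=\sum_{j=1}^3\Bigl(\int_0^L\varphi_0^2\,v_j\Bigr)E_j,
\qquad E_j:=T_{O_j}ET_{O_j}^{-1}.
\]
At $z=0$ we have
$E_j=\bigl(\begin{smallmatrix}j&-j^2\\1&-j\end{smallmatrix}\bigr)$. So for
small $\beta$ the $E_j$ form a basis of the traceless matrices, uniformly on
${\bf D}$. Given $\xi=\sum\xi_jE_j\in{\cal X}$, take $v_j:=v_{F_j}$, where
$F_j$ is the Taylor polynomial of $\xi_j(\Pi/D)^2$ of degree $2N-1$ at $0$.
This defines a linear map ${\cal R}:\xi\mapsto{\bf v}$. By Cauchy's
estimates and Lemmas \ref{cell} and \ref{control}, it has norm at most
$\rme^{C_0m}$, and $\Theta_0'(0){\cal R}\xi-\xi$ vanishes to order $2N$ at $0$.

Put ${\cal N}(\xi):=\Theta_0'(0){\cal R}\xi-\Theta({\cal R}\xi)$. There is an
absolute constant $C_1$ such that
\[
\|{\cal N}(\xi)\|\leq\rme^{C_1m}(\|\xi\|^2+\rme^{-s})\qquad
\mbox{if }\|\xi\|\leq\rme^{-C_1m}\mbox{ and }s\geq C_1m .
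\]
Take $s:=4C_1m$ and $r:=\rme^{-2C_1m}$. Then $\|{\cal N}\|\leq r/2$ on the
ball of radius $2r$. By Cauchy's estimate, ${\cal N}$ is a contraction of
the ball of radius $r$. At its fixed point,
$\Theta({\cal R}\xi)=\Theta_0'(0){\cal R}\xi-\xi$ vanishes to order $2N$ and is
bounded by $1$. It is therefore at most $4^{-2N}$ on $\frac14{\bf D}$.

Scaling with $\kappa=2$, we obtain a lens on ${\bf D}$ with error at most
$4\cdot4^{-2N}\leq\rme^{-qm}$. We fix $q\geq400C_1$. Since
$2^{2\gamma}\leq4$, we have shown that
\[ {\cal C}(100s)\leq68\,{\cal C}(s)+C's\qquad\mbox{for }s=4C_1m, \]
for all large $m$, with $C'$ independent of $m$. As ${\cal C}$ is finite
and non-decreasing, and $68<100$, iteration gives ${\cal C}(s)=O(s)$.

\begin{proposition}\label{leaf}
Assume (\ref{half}) and let $q\geq3$. For all small enough $\beta$ there is a
harmonic function $h$ on $\Omega$, with $|h-\log|b||\leq C_0/q$, such that
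$u:=\log(|z-c|/\beta)+h$ is admissible and
\[
\cF(u)\leq\ell\,\max(\Re c+\pi^2/\ell^2+2\beta,0)^p+C_\Omega/q .
\]
Here $C_\Omega$ depends only on $\Omega$ and $\gamma$.
\end{proposition}
\Proof Take $F:=\zeta^{2N}-\Pi^2$ in Lemma \ref{control} and put
$v:=\delta_0+v_F$. Then
\[ \int_0^L\varphi_0^2\,v=\zeta^{2N}(D/\Pi)^2 , \]
and $\|v\|_1,\|v_F\|_\infty\leq\rme^{C_2m}$ with $C_2$ absolute. Let
$t:=\rme^{-(2C_2+8)m}$, and let $G$ be a lens of accuracy $t^2$ on $\Omega$
given by Proposition \ref{lens}. Consider the block $\check WG(W+tv)$. By
(\ref{X12}), (\ref{var}), (\ref{ab}) and the Volterra series, for almost
every $z\in\Omega$
\[
X_{12}=-t\zeta^{2N}(D/\Pi)^2+O\bigl(t^2\rme^{2C_2m}\rme^{2m\Lambda_M}\bigr).
\]
Apply $(2N)^{-1}\log|\cdot|$ to each term and let $m\to\infty$. By Lemma
\ref{cell}, the first term gives
\[ u:=\log|\zeta|+h_0-(C_2+4)/q\ \geq\ \log|\zeta b|-(C_2+5)/q , \]
and $u$ is admissible for small $\beta$. The second gives at most
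$\log^+|\zeta b|-(C_2+6)/q$, which is less than $u^+$ everywhere. By
(\ref{norm}), and since $\|X\|\geq1$, it follows that
$(2N)^{-1}\log\|X\|\to u^+$ almost everywhere. Now (H) and Lemma
\ref{crit} apply. The cost of the block is at most
$2m\cE(M)+\cE(G)+o(1)$, and $\cE(G)\leq2C_\Omega m$. Dividing by $2N$ and
using (\ref{costM}), we obtain the result.


\section{Combining Two Growth Rates}\label{s5}

Our aim in this section is to prove that $\cF$ is subadditive. Let
$u_1,u_2$ be admissible, with $\cF(u_1)$ and $\cF(u_2)$ finite, and write
$K_j:=K_{u_j}$. Choose blocks $A_k$, $B_k$ and numbers $t_k$, $t_k'$ such
that
\[
\Lambda_{1k}:=\Lambda_{A_k}/t_k\to u_1^+,\qquad
\Lambda_{2k}:=\Lambda_{B_k}/t'_k\to u_2^+
\]
in $L^1_{\rm loc}(\Omega)$ and almost everywhere, while
$\cE(A_k)/t_k\to\cF(u_1)$ and $\cE(B_k)/t_k'\to\cF(u_2)$. With $\alpha_k$ as
in Lemma \ref{hyp}, put
\[
W=W_{k,n}:=A_k^{\lfloor n/t_k\rfloor}\,[\alpha_k]\,
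B_k^{\lfloor n/t_k'\rfloor}.
\]
Fix a point $z_0\in\Omega\setminus(K_1\cup K_2)$ at which both limits hold,
and at which Lemma \ref{hyp} applies for every $k$.

Let $0<\delta<1$, and consider the measure
\[ \mu:=2(1-\delta)\bigl(\nu[u_1]+\nu[u_2^+]\big|_{K_1}\bigr) \]
on $K_1$. Choose monic polynomials $P_n$ having a simple zero at $z_0$ and
all their other zeros in $K_1$, such that $n^{-1}\nu[\log|P_n|]\to\mu$
weakly. We shall perturb $W$ so that $X_{12}$ vanishes at the zeros in
$K_1$. The zero at $z_0$ will serve to keep $X_{12}$ from being too small.

Let $\cO$ be the union of a smoothly bounded neighbourhood of $K_1$ and a
disc about $z_0$, whose closures are disjoint and lie in $\Omega$. Let $\cH$
be the finite-dimensional algebra of functions holomorphic near the
zeros of $P_n$, modulo multiples of $P_n$.

\begin{lemma}\label{dual}
Let $\eps>0$. For all $k\geq k_0(\eps,\delta)$ and
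$n\geq n_0(\eps,\delta,k)$ the following holds. Let
$\|v\|_\infty\leq\rme^{-\eps n}$, let $\cL$ be a linear functional on $\cH$,
and put
\[
\Phi(x,z):=\vp_v(x,z)\vp_v(x,z)^t,\qquad
\psi(x):=\cL\bigl(\varphi_v(x,\cdot)^2\bigr).
\]
Then for every function $f$ holomorphic on $\overline\cO$
\[
\bigl\|\cL\bigl(f\,\Phi(0,\cdot)\bigr)\bigr\|\leq
C_\cO\,\rme^{\eps n}\,\|\psi\|_{L^1}\max_{\overline\cO}|f| .
\]
\end{lemma}
\Proof Define
\[
Y(x,\omega):=\cL\Bigl(\frac{\Phi(x,\cdot)}{\omega-\cdot}\Bigr)
+\psi(x)\,e_2e_2^t .
\]
This is rational in $\omega$ and bounded at infinity, and $P_nY$ is a
polynomial. By Cauchy's formula
\[
\cL\bigl(f\,\Phi(0,\cdot)\bigr)=\frac1{2\pi i}\oint_{\partial\cO}
f(\omega)Y(0,\omega)\,\rmd\omega .
\]
So it suffices to prove that
$\max_{\partial\cO}\|Y(0,\cdot)\|\leq\rme^{\eps n}\|\psi\|_{L^1}$. If this is
false, then for infinitely many $k$ there are infinitely many $n$, and
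corresponding $v$ and $\cL$, with
\begin{equation}\label{contra}
\max_{\partial\cO}\|Y(0,\cdot)\|=1,\qquad\|\psi\|_{L^1}\leq\rme^{-\eps n}.
\end{equation}

\emph{Step 1: dependence on $x$.} Write $V$ for the potential of $W+v$. The
equations
\[
\Phi_{11}'=2\Phi_{12},\qquad\Phi_{12}'=\Phi_{22}+(z+V)\Phi_{11},\qquad
\Phi_{22}'=2(z+V)\Phi_{12},
\]
together with $z/(\omega-z)=\omega/(\omega-z)-1$ and $\psi'=2\cL(\Phi_{12})$,
give
\[
Y_{11}'=2Y_{12},\qquad Y_{12}'=Y_{22}+(\omega+V)Y_{11}-2\psi,\qquad
Y_{22}'=2(\omega+V)Y_{12}.
\]
At a point mass both $\Phi$ and $Y$ are transformed by
$Z\mapsto(I+\alpha E)Z(I+\alpha E)^t$. Thus $Y$ solves the same system as
$\Phi(\cdot,\omega)$, with a source of size $O(|\psi|)$. Also $Y(L,\omega)$ is
a multiple of $\Phi(L,\omega)=e_2e_2^t$.

Fix $k$, and a point $\omega\neq z_0$ at which Lemma \ref{hyp} applies and
no $P_n$ vanishes. Using the solutions at $\omega$, write
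\[ Y=y_1\,\vp\vp^{\,t}+y_2\,(\vp\vc^{\,t}+\vc\vp^{\,t})+y_3\,\vc\vc^{\,t} . \]
Then $y_2(L)=y_3(L)=0$, and by (\ref{dich})
\[
|y_1'|\leq C|\psi|\rme^{-2S},\qquad|y_2'|\leq C|\psi|,\qquad
|y_3'|\leq C|\psi|\rme^{2S}.
\]
Integrate the first from $0$ and the other two from $L$. Since $S$ is
decreasing, we find
\begin{equation}\label{Yx}
Y(x,\omega)=y_1(0)\,\Phi(x,\omega)+O(\rme^{-\eps n}),
\end{equation}
where $\|\Phi(x,\omega)\|$ is comparable with $\rme^{2S(x)}$. The constants
are independent of $x$ and $n$.

\emph{Step 2: passage to the limit.} Let $x_0=0$, let $x_1$ be the position
of $[\alpha_k]$, let $x_2=L$, and put
\[ f_{jn}(\omega):=\max\bigl(n^{-1}\log\|Y(x_j,\omega)\|,-\eps\bigr). \]
The functions $f_{jn}+n^{-1}\log|P_n|$ are subharmonic on $\C$. By
(\ref{contra}) and the maximum principle, $f_{0n}\leq0$ outside $\cO$, and
$f_{0n}+n^{-1}\log|P_n|$ is locally bounded above, uniformly in $n$ and $k$.
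For fixed $k$, Gronwall's inequality gives such bounds for $j=1,2$ as well.
Moreover $n^{-1}\log|P_n|$ converges in $L^1_{\rm loc}$ to the logarithmic
potential of $\mu$.

By (H), along a subsequence of $n$ the $f_{jn}$ converge in $L^1_{\rm loc}$
and almost everywhere to functions $f_j^k$ with $\nu[f_j^k]\geq-\mu$. By
(\ref{Yx}),
\[
f_1^k=\max(f_0^k-2\Lambda_{1k},-\eps),\qquad
f_2^k=\max(f_0^k-2\Lambda_{1k}-2\Lambda_{2k},-\eps).
\]
Also $\max_{\partial\cO}f_0^k\geq0$, by (\ref{contra}) and (H). Now let
$k\to\infty$ and apply (H) again. We obtain a function $f_0$ which is
subharmonic on $\C\setminus K_1$, is non-positive near infinity, has
$\max_{\partial\cO}f_0\geq0$, and satisfies on $\Omega$
\begin{equation}\label{limit}
\nu[\max(f_0-w,-\eps)]\geq-\mu\qquad
\mbox{for }w=2u_1^+\mbox{ and for }w=2u_1^++2u_2^+ .
\end{equation}

\emph{Step 3: Liouville's theorem.} Put
\[ \phi:=f_0+2(1-\delta)(u_1-u_1^+), \]
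where the last term is taken to be zero outside $K_1$. Let $z_1\in K_1$.
Choose $w=2u_1^+$ if $u_2(z_1)>0$, and $w=2u_1^++2u_2^+$ otherwise. In a
small neighbourhood of $z_1$ we have $w<\eps/2$, and in the first case
$\nu[u_2^+]=0$ there. In this neighbourhood define
\[ \tilde\phi:=\max(f_0-w,-\eps)+w+2(1-\delta)(u_1-u_1^+). \]
By (\ref{limit}) and the definition of $\mu$,
\begin{equation}\label{strict}
\nu[\tilde\phi]\geq2\delta\,\nu[u_1^+]\geq0 .
\end{equation}
Since $w-\eps<-\eps/2$ and $u_1\leq u_1^+$, we also have
$\max(\tilde\phi,-\eps/2)=\max(\phi,-\eps/2)$.

Hence $\max(\phi,-\eps/2)$ is subharmonic near $K_1$, and so on all of $\C$.
It is bounded above, and is therefore constant. The constant is
non-negative because $\max_{\partial\cO}\phi\geq0$. So each $\tilde\phi$ is
constant, and (\ref{strict}) shows that $u_1^+$ is harmonic on $\Omega$. This
is impossible, since $u_1^+$ is non-negative and vanishes somewhere but not
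everywhere. The lemma is proved.

\begin{lemma}\label{interp}
Let $\eps>0$, and let $k$ and $n$ be large as above. Let
$\|v_0\|_\infty\leq\frac12\rme^{-\eps n}$, and let $\xi$ be a traceless matrix
function, holomorphic on $\overline\cO$, with $\|\xi\|\leq\rme^{-3\eps n}$.
Then there is $v$, with $\|v-v_0\|_\infty\leq C'_\cO\,\rme^{-2\eps n}$, such that
\[ \rme^\xi\vp_{v_0}(0)\wedge\vp_v(0)=0\qquad\mbox{in }\cH . \]
\end{lemma}
\Proof The map ${\cal G}(t,v):=\rme^{t\xi}\vp_{v_0}(0)\wedge\vp_v(0)$ from
$\R\times L^\infty$ to $\cH$ is smooth, and ${\cal G}(0,v_0)=0$. Suppose that
${\cal G}(t,v)=0$ and $\|v\|_\infty\leq\rme^{-\eps n}$. Neither vector
vanishes at any $z$, so $\rme^{t\xi}\vp_{v_0}(0)=\rho\,\vp_v(0)$ for an
invertible $\rho\in\cH$. By (\ref{var}),
\[
\partial_v{\cal G}\,\dot v=-\rho\int_0^L\varphi_v^2\,\dot v,\qquad
\partial_t{\cal G}=\rho\,\bigl(\xi\vp_v(0)\wedge\vp_v(0)\bigr).
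\]

If $\psi=0$ in Lemma \ref{dual}, then $\cL=0$, because the entries of
$\Phi(0,\cdot)$ have no common zero. Hence $\partial_v{\cal G}$ is onto. The
same lemma gives, for every $\cL$,
\[
\bigl|\cL\bigl(\xi\vp_v(0)\wedge\vp_v(0)\bigr)\bigr|\leq\kappa\|\psi\|_{L^1},
\qquad\kappa:=4C_\cO\,\rme^{-2\eps n}.
\]
The right-hand side is the support function of the compact convex set
$\{\int\varphi_v^2\dot v:\|\dot v\|_\infty\leq\kappa\}$. So there is $\dot v$
with $\|\dot v\|_\infty\leq\kappa$ and
$\partial_t{\cal G}+\partial_v{\cal G}\,\dot v=0$. By the implicit function
theorem, the zero set of ${\cal G}$ contains a curve through $(t,v)$ with
tangent $(1,\dot v)$.

Order the zeros with $0\leq t\leq1$ by declaring $(t,v)\preceq(t',v')$ if
$\|v'-v\|_\infty\leq2\kappa(t'-t)$. By completeness every chain has an upper
bound, so there is a maximal element $(t,v)\succeq(0,v_0)$. It has
$\|v\|_\infty\leq\rme^{-\eps n}$ for large $n$. The preceding paragraph then
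shows that $t=1$.

\begin{proposition}\label{sub}
For all admissible $u_1$ and $u_2$ we have
\[ \cF(u_1+u_2)\leq\cF(u_1)+\cF(u_2). \]
\end{proposition}
\Proof We may assume that the right-hand side is finite, and keep the
notation above. Put $u:=u_1+u_2$. We choose, in this order, a convex
domain $\Omega'\Subset\Omega$ containing $K_1\cup K_2\cup\{z_0\}$, a large
integer $r$, a small $\delta$, a small $\eps$ with $6r\eps<u(z_0)$, a large
$k$, and a large $n$. By (H) we may suppose that
\begin{equation}\label{upper}
\Lambda_{1k}+\Lambda_{2k}\leq u_1^++u_2^++\delta\qquad\mbox{on }\Omega'.
\end{equation}
Lemmas \ref{dual} and \ref{interp} apply equally to $\check W$, with the roles
of $u_1$ and $u_2$ exchanged in the definitions of $\mu$, $P_n$ and $\cO$.

\emph{The block.} Let $G$ be a lens of accuracy $\rme^{-4\eps n}$ on $\Omega$,
of cost $O(\eps n)$. We construct
\[ U:=U_0\,G\,U_1\,G\cdots G\,U_{2r}, \]
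where $U_0:=\check W$, and $U_j$ is a perturbation of $W$ for odd $j$ and of
$\check W$ for even $j$. Suppose that $U_{j-1}$ has been chosen and that $j$ is
odd, so that its mirror image is $W+v_0$. Let $\xi:=\log g$ on the part of
$\overline\cO$ around $K_1$. On the disc about $z_0$, let $\xi$ be a constant
skew-Hermitian traceless matrix of norm $\rme^{-3\eps n}$ which maps
$\vp_{v_0}(0,z_0)$ to an orthogonal vector. Put $U_j:=W+v$, with $v$ from Lemma
\ref{interp}. For even $j$ we do the same with $\check W$ and $K_2$. All the
perturbations are $O(r\rme^{-2\eps n})$, so the lemma applies at each step.
Let $X_j$ be the matrix (\ref{X}) for the block $U_{j-1}GU_j$.

\emph{The upper bound.} Let $j$ be odd. By (\ref{X12}), $(X_j)_{12}$ vanishes
at the zeros of $P_n$ in $K_1$, with at least the same multiplicities. Let
$f\not\equiv-\infty$ be a limit of $n^{-1}\log|(X_j)_{12}|$ along a
subsequence of $n$. Then $\nu[f]\geq\mu$, and by (\ref{ab}) and (\ref{upper})
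\[ f\leq2(u_1^++u_2^++\delta)\qquad\mbox{on }\Omega'. \]
So $f-2(1-\delta)(u_1+u_2^+)$ is subharmonic on $\{u_1<0\}$, with boundary
values at most $C\delta$. Here and below $C$ depends only on $u_1$, $u_2$ and
$\Omega'$. The maximum principle gives $f\leq2(u_1+u_2^+)^++C\delta$ on that
set, and hence on $\Omega'$. By (H) and (\ref{norm}), almost everywhere in
$\Omega'$,
\[
\limsup_{n\to\infty}\frac1n\log\|X_j\|\leq C\delta+
\begin{cases}2(u_1+u_2^+)^+&\mbox{for odd }j,\\
2(u_1^++u_2)^+&\mbox{for even }j,\end{cases}
\]
the even case following by symmetry.

We can bracket $U$ in two ways, into the blocks $U_{j-1}GU_j$ with $j$ odd or
into those with $j$ even. In either case one of the $U_j$ and $r$ lenses are
left over. We use whichever bracketing is better at the point $z$.
Considering the signs of $u_1$ and $u_2$, we see that
\[ \min\bigl((u_1+u_2^+)^+,(u_1^++u_2)^+\bigr)=u^+ . \]
Therefore
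\begin{equation}\label{up}
\limsup_{n\to\infty}\frac{\log\|T_U\|}{2rn}\leq u^++C(\delta+1/r)
\end{equation}
almost everywhere, and by (H) locally uniformly, in $\Omega'$.

\emph{The lower bound.} Let $z=z_0$ and $S:=S(0)$, so that $S/n$ tends to
$\Lambda_{1k}(z_0)+\Lambda_{2k}(z_0)$. This is close to $u(z_0)$. The vector
$\vp_v(0)$ is parallel to $\rme^\xi\vp_{v_0}(0)$, which makes the angle
$\rme^{-3\eps n}$ with $\vp_{v_0}(0)$, whereas $\|g-I\|\leq\rme^{-4\eps n}$. By
(\ref{X12}) and (\ref{dich}),
\[ \|X_j\|\geq c_0\,\rme^{2S-3\eps n}, \]
where $c_0$ denotes positive constants independent of $n$.

Put $M_j:=T_{U_j}T_G$. Its norm is comparable with $\rme^S$ and its
determinant is $1$. Hence $M_j/\|M_j\|=x_jy_j^*+O(\rme^{-2S})$ for some unit
vectors $x_j$, $y_j$. Since $\|M_jM_{j-1}\|$ is comparable with $\|X_j\|$, we
have $|y_j^*x_{j-1}|\geq c_0\rme^{-3\eps n}$. The product of the $2r+1$ rank
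one matrices thus has norm at least $c_0\rme^{-6r\eps n}$, which dominates
the error $O(\rme^{-2S})$. As $T_U=M_{2r}\cdots M_0T_G^{-1}$, we obtain
\begin{equation}\label{low}
\liminf_{n\to\infty}\frac{\log\|T_U(z_0)\|}{2rn}\geq
\Lambda_{1k}(z_0)+\Lambda_{2k}(z_0)-3\eps .
\end{equation}

\emph{The cost.} The perturbations change the cost by $o(1)$, so
\begin{equation}\label{cost}
\limsup_{n\to\infty}\frac{\cE(U)}{2rn}\leq\frac{2r+1}{2r}
\left(\frac{\cE(A_k)}{t_k}+\frac{\cE(B_k)}{t_k'}\right)+O(\eps),
\end{equation}
where the last constant depends only on $\Omega$ and $\gamma$. Now let
$\Omega'$ exhaust $\Omega$, and choose the other parameters in the stated
order so that the errors in (\ref{up}), (\ref{low}) and (\ref{cost}) tend to
zero. Lemma \ref{crit}, applied to the resulting blocks $U$ and numbers
$2rn$, completes the proof.


\section{Eigenvalues in the Left Half-Plane}\label{s6}

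We can now prove the theorem. The use of repeated circle averages is
analogous to the construction of subharmonic envelopes from analytic
discs \cite{P}.

\begin{theorem}\label{main}
Let $1/2\leq\gamma<1$ and $0<\eps<1$. There is a complex valued
$V\in C_c^\infty(\R)$ such that the number of eigenvalues of $H_V$ in the
disc $|\lambda+1|<\eps$, counted with algebraic multiplicity, is greater than
\[ \frac1\eps\int_\R(\Re V)_-^{\gamma+1/2}\,\rmd x . \]
In particular (\ref{LT}) does not hold with any constant $C_\gamma$.
\end{theorem}
\Proof Let $R>4$, and put
\[ Q_t:=\{z:\Re z>-2-t,\ |z+3|<R+t\},\qquad\Omega:=Q_1 . \]
For $c\in Q_{1/2}$ we apply Proposition \ref{leaf}, with $\ell=\pi$ if
$\Re c\leq-2$, and with $\ell=\pi/\sqrt R$ otherwise. On $\overline\Omega$ we
have $\Re(z-c)\geq-1$ in the first case and $\Re(z-c)\geq-R-1$ in the second,
so (\ref{half}) holds uniformly. The resulting functions $h$ are bounded by
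a constant $h_*$ which depends only on $R$. Choose $q$ with
$C_\Omega/q\leq\eps/8$. Then choose $\beta$ so small that the proposition
applies to all these $c$, and that $\beta\rme^{h_*}<\eps/4$. Define
\[
F(c):=\inf\bigl\{\cF\bigl(\log(|z-c|/\beta)+h\bigr):
h\mbox{ harmonic on }\Omega,\ |h|\leq h_*\bigr\}.
\]
All the functions occurring here are admissible. Since
$\pi R^{-1/2}(2R)^p\leq9R^\gamma$, we have on $Q_{1/2}$
\begin{equation}\label{bdry}
F(c)\leq\eps/8+9R^\gamma,\qquad\mbox{and}\qquad
F(c)\leq\eps/8\quad\mbox{if }\Re c\leq-2 .
\end{equation}

Let $c\in Q_0$, let $\rho:=\beta\rme^{-h_*}$, and put
$c_j:=c+\rho\,\rme^{2\pi ij/J}$ for $j=1,\ldots,J$. Take a function within
$1/J$ of the infimum for each $c_j$. The average of these functions is
\[ \frac1J\log\bigl|(z-c)^J-\rho^J\bigr|-\log\beta+h_J,\qquad|h_J|\leq h_* . \]
Along a subsequence of $J$ it converges in $L^1_{\rm loc}$ to
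$\log(\max(|z-c|,\rho)/\beta)+h$, where $h$ is harmonic and $|h|\leq h_*$. By
the choice of $\rho$, this function has the same positive part as
$\log(|z-c|/\beta)+h$. Proposition \ref{sub}, homogeneity and (\ref{lsc})
now give
\begin{equation}\label{mean}
F(c)\leq\limsup_{J\to\infty}\frac1J\sum_{j=1}^JF(c_j).
\end{equation}

Fix $\gamma'\in(\gamma,1)$, and consider the harmonic function
\[
\phi(c):=\frac\eps8+\frac{9R^{\gamma-\gamma'}}{\cos(\pi\gamma'/2)}\,
\Re\bigl((c+3)^{\gamma'}\bigr).
\]
By (\ref{bdry}), $F\leq\phi$ on $Q_{1/2}\setminus Q_0$. For $\eta>0$ let
$s_\eta<\infty$ be the supremum of $F-\phi+\eta|c|^2$ over $Q_{1/2}$. By
(\ref{mean}), this function is at most $s_\eta-\eta\rho^2$ on $Q_0$. So its
supremum is approached outside $Q_0$, and $s_\eta\leq\eta\sup|c|^2$. Letting
$\eta\to0$ we find that $F\leq\phi$ on $Q_{1/2}$. If $R$ was chosen large
enough at the start, it follows that $F(1)<\eps/2$.

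Thus there is an admissible $u=\log(|z-1|/\beta)+h$ with $\cF(u)<\eps/2$. The
measure $\nu[u^+]$ has mass $1$ and is supported in the disc
${\bf B}:=\{|z-1|<\eps\}$. By the definition of $\cF$, there are a block $A$
and $t>0$ with
\[ \nu[\Lambda_A]({\bf B})>t/2,\qquad\cE(A)<\eps t/2 . \]
Extend the potential of $[\alpha]A^m[\alpha]$ by zero to the whole line. For
$\Re z>0$, the number $-z$ is an eigenvalue precisely when
\[
J_m(z):=\begin{pmatrix}\sqrt z+\alpha&1\end{pmatrix}T_A(z)^m
\begin{pmatrix}1\\ \sqrt z+\alpha\end{pmatrix}
\]
vanishes. Up to a non-vanishing factor this is the Jost function, so the
order of a zero is the algebraic multiplicity. Choose $\alpha\geq0$ such that
$\sqrt z+\alpha+r_A$ and $\sqrt z+\alpha+l_A$ are non-zero almost everywhere.
By (\ref{power}), $m^{-1}\log|J_m|\to\Lambda_A$ almost everywhere, and so in
$L^1_{\rm loc}$ by (H). For large $m$, therefore, $J_m$ has more than $mt/2$
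zeros in ${\bf B}$, while the cost is less than $\eps mt/2$.

Finally, convolve the potential with a smooth, non-negative, compactly
supported approximate identity. The point masses have non-negative real
parts, so by Jensen's inequality the cost does not increase. The
potentials converge weakly with bounded total variation, so by the Volterra
equation the Jost functions converge locally uniformly. By Hurwitz's
theorem the zeros in ${\bf B}$ persist, and the theorem follows.

\begin{remark}
The eigenvalues in Theorem \ref{main} lie in an arbitrarily narrow sector
about the negative real axis. So the theorem also disproves, on the line,
the conjectured extension to $\gamma<1$ of \cite[Corollary 1(2)]{FLLS}, in
which only the eigenvalues in such a sector are summed. The construction
gives no useful bound on $\Im V$ or on the positive part of $\Re V$. It does
not decide the other inequalities of \cite{FLLS}, whose right-hand sides
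involve $|V|$.
\end{remark}

\begin{corollary}\label{cor}
Let $1/2\leq\gamma<1$. There is $V\in C^\infty(\R)$, tending to zero at
infinity, such that
\[
\int_\R(\Re V)_-^{\gamma+1/2}\,\rmd x<\infty\qquad\mbox{and}\qquad
\sum_{\Re\lambda_j<0}(-\Re\lambda_j)^\gamma=\infty .
\]
\end{corollary}
\Proof Write $\cE(V)$ for the integral and $\Sigma(V)$ for the sum. Theorem
\ref{main} gives $V_k\in C_c^\infty$ with $\Sigma(V_k)>4^k\cE(V_k)>0$. This
inequality is invariant under $V\mapsto\kappa^2V(\kappa\,\cdot)$. So we may
assume that $\cE(V_k)\leq2^{-k}$, and that $\|V_k\|_\infty$ is as small as we
please.

At the $k$th stage, add to the potential already constructed enough
disjointly supported translates of $V_k$ for their total cost to lie between
$2^{-k}$ and $2^{1-k}$. As the separations tend to infinity, the Jost function
of the sum, normalised to tend to $1$ as $z\to+\infty$, converges locally
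uniformly in $\Re z>0$ to the product of the individual ones. Hence we can
arrange that $\Sigma>2^k$. This inequality involves finitely many isolated
eigenvalues, so it survives all perturbations of small enough supremum norm.
We take the later $V_{k'}$ correspondingly small, with
$\|V_{k'}\|_\infty\to0$. The limiting potential has $\cE\leq2$, and
$\Sigma>2^k$ for every $k$.


\end{document}
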